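# Conformal rigidity of general submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of an immersion is determined by the conformal class that it induces. We prove that a general $n$-dimensional submanifold of $\mathbb R^N$ is locally conformally rigid whenever $n<N\le \binom{n+1}{2}-2$.

The same range is valid in an arbitrary smooth Riemannian manifold. There the conformal class of a general submanifold also determines, to infinite order, the conformal structure of the ambient space. For this statement the bound on $N$ is sharp.

The proof combines Sard's theorem on jet spaces with a count of symbols based on apolarity.

**Keywords:** conformal immersion, rigidity, Cartan connection, jets, apolarity.

## 1. Introduction

An immersion $f$ of an $n$-manifold $X$ into a Riemannian $N$-manifold induces a conformal class on $X$. The problem of recovering $f$ from this class has several readings:

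- in Möbius geometry, it is the rigidity problem, which Cartan studied for hypersurfaces in 1917,
- in analysis, it is the uniqueness problem for a system of $\binom{n+1}{2}-1$ equations in $N$ unknown functions,
- in algebraic geometry, for a flat target, it is the identifiability problem for the sum of squares $df_1^2+\dots+df_N^2$, known up to scale.

The classical rigidity theorems concern small codimension. In this paper we answer the following question.

> *Up to which $N$ does the conformal class of a general $n$-dimensional submanifold of an $N$-manifold determine the submanifold and the ambient space around it?*

### 1.1. Overview and main results

Manifolds are second countable, and manifolds, maps and metrics are of class $C^\infty$. We put $s=\binom{n+1}{2}$ and $r=N-n$. Except in Proposition 1.3, we assume
$$n\ge 3,\qquad n<N\le s-2. \tag{1.1}$$

For an immersion $f\colon X\to (Y,\gamma)$ we denote by $N_f$ its normal bundle and by $\mathrm{II}^f$ its second fundamental form. We call $f$ *full* if there is no nonzero $\nu\in N_f$ such that $\langle \nu,\mathrm{II}^f\rangle$ is a multiple of $f^*\gamma$. This property is conformally invariant.

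An immersion $h\colon U\to(Y',\gamma')$ of an open subset $U\subset X$ is *conformal to $f$* if $h^*\gamma'=c\,f^*\gamma$ for a positive function $c$. A subset of a manifold is *negligible* if it lies in a countable union of compact sets of measure zero.

**Theorem 1.1.** *There is an integer $k=k(n,N)$ with the following property. Let $X$ be an $n$-manifold and let $(Y,\gamma)$, $(Y',\gamma')$ be Riemannian $N$-manifolds. Then there exist negligible sets of jets $\Sigma_x\subset J^k_x(X,Y)$, for $x\in X$, such that the following holds.*

*Let $f\colon X\to Y$ be a full immersion such that $j^k_xf\notin\Sigma_x$ for a dense set of points $x$. Let $h\colon U\to Y'$ be conformal to $f$. Then every point of $U$ has a neighbourhood $U_1$ admitting a diffeomorphism $\varphi$, from a neighbourhood of $f(U_1)$ onto an open subset of $Y'$, such that*

1. *$h=\varphi\circ f$ on $U_1$,*
2. *for some positive function $c$, the tensor $c\,\varphi^*\gamma'-\gamma$ vanishes to infinite order along $f(U_1)$.*

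*If $\gamma$ and $\gamma'$ are real analytic, then $\varphi$ can be chosen conformal.*

We call an immersion $f$ as in the theorem *general*. This notion depends on $Y'$, as it must, since every metric on $X$ is induced from a product metric on $X\times\mathbb R^r$. Nothing is assumed about the genericity of $h$, $\gamma$ or $\gamma'$.

General immersions are residual among all immersions, in the Whitney topology. Indeed, the map $f\mapsto j^k_xf$ is continuous and open, and it is enough to use countably many points $x$. Moreover, the $2$-jets that are not full have codimension $s-r>n$, so full immersions are open and dense by Thom transversality.

For the flat target we obtain an open set.

**Theorem 1.2.** *There is an open and dense set of immersions $f\colon X\to\mathbb R^N\subset S^N$ with the following property. If $U\subset X$ is open and connected and $h\colon U\to S^N$ is conformal to $f$, then $h=\varphi\circ f$ for a unique Möbius transformation $\varphi$.*

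The range (1.1) cannot be enlarged in Theorem 1.1.

**Proposition 1.3.** *For $n\ge3$ and $N=s-1$ the statement of Theorem 1.1 is false.*

The proof of Theorem 1.1 repeats one step. Suppose that $f$ and $h$ satisfy a system of differential equations. Since $f$ is general, every variation of $f$ lifts, to high order, to a solution of the linearized system. A count of symbols turns this fact into a new identity between $f$ and $h$, which we add to the system.

Section 2 sets up this step. In Section 3 we use it to identify the two normal bundles, and in Section 4 to identify the two ambient curvatures. Theorem 1.2 and Proposition 1.3 are proved in Section 5.

### 1.2. Application to non-immersibility

**Corollary 1.4.** *Fix $X$ and $Y$ as in Theorem 1.1 and a Riemannian manifold $Y''$. Assume one of the following:*

1. *$\dim Y''<N$,*
2. *$Y''=\mathbb R^N$ and the Weyl tensor of $Y$ is nowhere zero.*

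*Then for a residual set of immersions $f\colon X\to Y$, no nonempty open subset of $(X,f^*\gamma)$ admits a conformal immersion into $Y''$.*

*Proof.* In the first case apply Theorem 1.1 to $Y'=Y''\times\mathbb R^{N-\dim Y''}$. Fullness depends only on the $1$-jet of the ambient conformal structure, so $h=\varphi\circ f$ is full. But an immersion into $Y''\times\{0\}$ is not full. In the second case, Point 2 of Theorem 1.1 forces the Weyl tensor of $Y$ to vanish along $f(U_1)$. ∎

### 1.3. A brief historical survey

**Conformal rigidity.** Cartan [Car17] proved that a Euclidean hypersurface of dimension $n\ge5$ is conformally rigid if no principal curvature has multiplicity at least $n-2$. Do Carmo and Dajczer [dCD87] extended this to codimension at most four, under bounds on the conformal nullities. Florit and Tojeiro [FT10] studied the deformations that do occur in low codimension. See [DT19] for an overview and [BC10] for the approach via Cartan connections.

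The rigidity criteria known to us have explicit pointwise hypotheses, which ours does not. On the other hand, they assume a conformally flat target and a codimension bounded linearly in $n$, while (1.1) allows codimension $\binom n2-2$.

**Isometric rigidity.** When the metric itself is given, the basic criterion is due to Allendoerfer [All39]. Berger, Bryant and Griffiths [BBG83] proved that a general Euclidean submanifold is isometrically rigid if $r\le n$ and $n\ge8$. They also proved that its isometric deformations depend only on constants if $r\le\binom{n-1}{2}$.

**Existence.** Jacobowitz and Moore [JM73] proved that every real analytic Riemannian $n$-manifold admits local conformal embeddings into $\mathbb R^{s-1}$. This is the reason for Proposition 1.3.

**Methods.** The idea that a general configuration shares its tangent data with every configuration having the same measurements comes from the global rigidity of bar frameworks. It is due to Connelly [Con05] and was developed by Gortler, Healy and Thurston [GHT10]. For secant varieties its counterpart is the use of Terracini's lemma to prove identifiability, see [CM23]. Counting jets to obstruct immersions is classical, see [GR70]. The duality between differentiation and multiplication is Macaulay's [Mac16]. Lemma 2.7 is a form of Cartan's equivalence theorem for coframes.

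### 1.4. Open problems

**Problem 1.5.** The sets $\Sigma_x$ come from Sard's theorem. Can they be described explicitly, at least for the flat target?

**Problem 1.6.** Proposition 1.3 uses a curved target and analytic maps, so it does not show that Theorem 1.2 is sharp. Does a general smooth immersion into $\mathbb R^{s-1}$ admit nontrivial local conformal deformations?

## 2. Preliminaries

We fix the integers
$$m_0=\binom{N+2}{2},\qquad j=6n(m_0+1)+4,\qquad k=j+2.$$
For a point $x\in X$, let $\mathcal O$ be the ring of formal power series at $x$ and let $\mathfrak m$ be its maximal ideal. The sign $\equiv$ denotes congruence modulo $\mathfrak m^{j+1}$. Differential operators with smooth coefficients act on $\mathcal O$ through their Taylor series.

### 2.1. Lifting variations

**Lemma 2.1.** *Let $M$, $M'$ be manifolds and let $E$ be a smooth map from an open subset of $M\times M'$ to $\mathbb R^p$, with partial differentials $D_1E$, $D_2E$. The set of $a\in M$ for which there is a $b\in M'$ with*
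$$E(a,b)=0,\qquad \operatorname{im}D_1E(a,b)\not\subset\operatorname{im}D_2E(a,b)$$
*is negligible.*

*Proof.* For $I\subset\{1,\dots,p\}$ let $M_I$ be the set of points at which the functions $E_i$, $i\in I$, vanish and have independent differentials. It is a submanifold of $M\times M'$.

Take $(a,b)$ as in the statement. Choose $I$ so that the $dE_i$, $i\in I$, form a basis of the span of all $dE_i$ at $(a,b)$. Then $(a,b)\in M_I$ and the tangent space to $M_I$ there is $\ker dE$.

There is a covector $\lambda$ with $\lambda D_2E=0$ and $\lambda D_1E\ne0$. The projection of $\ker dE$ to $T_aM$ lies in the kernel of $\lambda D_1E$. Hence $a$ is a critical value of $M_I\to M$. The critical values form a $\sigma$-compact set, which has measure zero by Sard's theorem. ∎

By a *system* we mean a smooth map $\mathcal E$ from an open subset of $J^2(X,Y\times Z)$ to $\mathbb R^p$, where $Z$ is a manifold. We view it as an equation $\mathcal E(f,z)=0$ for $f$ and an auxiliary unknown $z\colon X\to Z$.

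For each $x$, the system gives a smooth map $(j^k_xf,j^k_xz)\mapsto j^j_x\mathcal E(f,z)$. The *exceptional set* of $\mathcal E$ at $x$ is the negligible subset of $J^k_x(X,Y)$ that Lemma 2.1 assigns to this map. The following is a restatement of this definition.

**Corollary 2.2 (lifting of variations).** *Suppose that $j^k_xf$ is not in the exceptional set of $\mathcal E$. Let $z$ be any germ at $x$ with $\mathcal E(f,z)=0$, and let $(u,v)\mapsto Pu+Rv$ be the linearization of $\mathcal E$ at $(f,z)$. Then for every formal variation $u$ of $f$ there is a formal variation $v$ of $z$ such that $Pu+Rv\equiv0$.*

The same pair $(u,v)$ solves the linearization of every combination of the equations $\mathcal E$ with smooth coefficients. In particular, the conclusion does not depend on the charts and trivializations in which a geometric equation is written.

### 2.2. Counting symbols

In this subsection an *operator* is a linear differential operator $P\colon\mathcal O\to\mathcal O^p$ together with a chosen upper bound for its order, which we simply call its order. For $\xi\in T^*_xX$ we denote by $\sigma(P)(\xi)\in\mathbb R^p$ its symbol of that order at $x$. A linear system with $m$ unknown functions consists of $m$ operators, its *columns*, whose orders may differ.

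**Lemma 2.3.** *Let $R_1,\dots,R_m$ be operators of order at most $6$, where $1\le m\le m_0$. Let $P_1,\dots,P_l$ be operators whose images lie in $\sum_b\operatorname{im}R_b+\mathfrak m^{j-3}\mathcal O^p$. Then for every $\xi$ the vectors $\sigma(P_a)(\xi)$ span a space of dimension at most $m$.*

*In particular, if the vectors $\sigma(R_b)(\xi)$ are independent, then every $\sigma(P_a)(\xi)$ lies in their span.*

*Proof.* Suppose that $m+1$ of the symbols are independent at some $\xi$. After discarding operators and coordinates of $\mathbb R^p$, we may assume that $l=p=m+1$ and that the matrix of symbols $(\sigma_{ca}(\xi))$ has nonzero determinant in $\mathbb R[\xi]$. Let $k_a$ be the order of $P_a$ and let $\mathcal O_d$ be the space of forms of degree $d$.

Consider the map
$$\bigoplus_a\mathcal O_{d+k_a}\to\mathcal O_d^{\,m+1},\qquad (u_a)\mapsto\Big(\sum_a\sigma_{ca}(\partial)u_a\Big)_c .$$
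Under apolarity its transpose is the multiplication of row vectors of polynomials by $(\sigma_{ca}(\xi))$. This multiplication is injective, so the map is surjective.

For $u_a\in\mathcal O_{d+k_a}$, the series $P_au_a$ agrees with $\sigma(P_a)(\partial)u_a$ modulo $\mathfrak m^{d+1}$. Solving degree by degree, we obtain $\sum_a\operatorname{im}P_a=\mathcal O^{m+1}$.

Put $i=j-4$. By assumption, the $R_b$ now induce a surjection $(\mathcal O/\mathfrak m^{i+7})^m\to(\mathcal O/\mathfrak m^{i+1})^{m+1}$. This is impossible, because
$$\binom{n+i+6}{n}\Big/\binom{n+i}{n}=\prod_{a=1}^n\Big(1+\frac6{i+a}\Big)<e^{6n/i}=e^{1/(m_0+1)}<\frac{m+1}{m}.$$
For the last claim, apply the first one to the list $R_1,\dots,R_m,P_a$. ∎

**Corollary 2.4.** *Let $L_1,\dots,L_m\colon\mathcal O\to\mathcal O^p$ and $R_1,\dots,R_m,T\colon\mathcal O\to\mathcal O^{p'}$ be operators of order at most two, where $1\le m\le m_0$. Assume that the vectors $\sigma(L_b)(\xi)$ are independent for some $\xi$. Suppose that for every $u\in\mathcal O$ there are $v_b\in\mathcal O$ with*
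$$\sum_b L_bv_b\equiv0,\qquad \sum_b R_bv_b\equiv Tu .$$
*Then $\sigma(T)=0$.*

*Proof.* Apply Lemma 2.3 to the operators $(\partial_1^4L_b,R_b)$ and $(0,T)$. The former have symbols $(\xi_1^4\sigma(L_b)(\xi),0)$, which are independent for general $\xi$. Hence $(0,\sigma(T)(\xi))$ lies in their span and so it is zero. ∎

### 2.3. Spaces of quadrics

Let $V=T_xX$ and let $W\subset S^2V^*$ have dimension $r+1$. The apolar space $Q=W^\perp\subset S^2V$ has dimension $d=s-r-1$. Condition (1.1) says that
$$d\ge n+1 .$$

We call $\xi\in V^*$ *admissible* if the contraction $Q\to V$, $q\mapsto\xi\lrcorner q$, is surjective. Dually, this means that the map $V^*\to S^2V^*/W$, $\eta\mapsto\xi\eta$, is injective. The kernel $Q_\xi$ of the contraction is equal to $(W+\xi V^*)^\perp$.

We call $W$ *regular* if the spaces $Q_\xi$, for admissible $\xi$, span $Q$. For regular $W$, admissible covectors exist and
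$$\bigcap_{\xi\text{ admissible}}(W+\xi V^*)=W. \tag{2.1}$$

For an immersion $f$ with induced metric $g$ we put
$$W_x=\mathbb Rg_x+\{\langle\nu,\mathrm{II}^f_x\rangle : \nu\in (N_f)_x\}.$$
If $f$ is full, these spaces form a subbundle $W\subset S^2T^*X$ of rank $r+1$.

**Lemma 2.5.** *Outside a negligible set of $2$-jets of immersions at $x$, the space $W_x$ has dimension $r+1$ and is regular.*

*Proof.* Consider the tuples $(\xi_a,q_a)_{a=1}^d$ with $\xi_a\in V^*\setminus\{0\}$, $q_a\in S^2V$ and $\xi_a\lrcorner q_a=0$. They form a connected real analytic manifold. We impose the following conditions:

1. the $q_a$ are linearly independent,
2. for each $a$, the vectors $\xi_a\lrcorner q_b$ with $b\ne a$ span $V$.

The first condition can be met, since squares span $S^2V$ and every square is annihilated by a nonzero covector. The second can be met for any single $a$. Indeed, since $d-1\ge n$, we may take for $n$ of the other $q_b$ the squares of a basis on whose elements $\xi_a$ does not vanish.

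Each of these conditions fails on a proper analytic subset, so some tuple meets all of them. For this tuple and $Q=\langle q_1,\dots,q_d\rangle$, all $\xi_a$ are admissible and $\sum_aQ_{\xi_a}=Q$. With the $\xi_a$ fixed, this is a Zariski open condition on $Q$. Hence the non-regular subspaces lie in a proper algebraic subset of the Grassmannian.

Finally, choose normal frames $\nu_1,\dots,\nu_r$ depending smoothly on the $1$-jet. The map that sends a $2$-jet to the tuple $(g,\langle\nu_1,\mathrm{II}\rangle,\dots,\langle\nu_r,\mathrm{II}\rangle)$ is a submersion, and the claim follows. ∎

### 2.4. The conformal Cartan connection

We recall the facts that we need from [ČS09, Sections 1.5 and 1.6]. Let
$$\mathfrak g=\mathfrak{so}(N+1,1)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1=\mathbb R^N\oplus(\mathbb R\oplus\Lambda^2\mathbb R^N)\oplus\mathbb R^N$$
and $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1$. Note that $\dim\mathfrak g=m_0$. Subscripts $-1,0,1$ denote components.

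For $y\in\mathfrak g_{-1}$ and $\zeta\in\mathfrak g_1$, the two components of $[y,\zeta]\in\mathfrak g_0$ are fixed nonzero multiples of $\langle y,\zeta\rangle$ and $y\wedge\zeta$. In particular, $\zeta\mapsto[y,\zeta]$ is injective for $y\ne0$.

The conformal class of $\gamma$ defines a principal bundle $\pi\colon\mathcal G\to Y$ and a $\mathfrak g$-valued $1$-form $\omega$ on $\mathcal G$, which is an isomorphism on every tangent space. For $a\in\mathfrak g$ let $D_a$ be the vector field with $\omega(D_a)=a$. These objects are analytic if $\gamma$ is, and they have the following properties.

- **(C1)** We have $d\omega(v,w)+[\omega(v),\omega(w)]=K(\omega(v),\omega(w))$ for a function $K\colon\mathcal G\to\Lambda^2(\mathfrak g/\mathfrak p)^*\otimes\mathfrak p$. At every point the component $K_0$ is an algebraic Weyl tensor. For flat $\gamma$ we have $K=0$.
- **(C2)** For $p\in\mathfrak p$ and $a\in\mathfrak g$ we have $[D_p,D_a]=D_{[p,a]}$. The derivative $D_pK$ is obtained from $K$ by a linear map that depends only on $p$.
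- **(C3)** The form $|\omega_{-1}|^2$ is a positive multiple of $\pi^*\gamma$. Every metric in the conformal class defines a map over $Y$ from its orthonormal frame bundle to $\mathcal G$. Under this map $\omega_{-1}$ and $\omega_0$ pull back to the tautological form and the Levi-Civita connection form.

For a word $w=a_1\cdots a_l$ in a fixed basis of $\mathfrak g$ we put $K_w=D_{a_1}\cdots D_{a_l}K$. Primes denote the corresponding objects for $Y'$.

Let $F_t$ be a family of maps into $\mathcal G$. Put $\theta=F_t^*\omega$ and $\tilde u=\omega(\partial_tF_t)$. Then (C1) gives
$$\partial_t\theta=d\tilde u+[\theta,\tilde u]+K(\tilde u,\theta). \tag{2.2}$$

The next two lemmas are classical. We include proofs, since we need them in a specific form.

**Lemma 2.6.** *Let $N\ge4$ and let $C$ be an algebraic Weyl tensor such that $C(u,y)\wedge u\wedge y=0$ for all $u,y\in\mathbb R^N$. Then $C=0$.*

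*Proof.* Such tensors form an $O(N)$-submodule of the module of Weyl tensors, which is irreducible [Bes87, Theorem 1.114]. The submodule is proper: for $\alpha=e_1\wedge e_2+e_3\wedge e_4$ and $\beta=e_1\wedge e_3-e_2\wedge e_4$, the Weyl tensor $\alpha\otimes\alpha-\beta\otimes\beta$ violates the condition at $(e_1,e_2)$. ∎

We fix countably many local orthonormal frames of $\gamma$ whose domains cover $Y$. By (C3), each gives a local section $\varsigma$ of $\mathcal G$ with $|\varsigma^*\omega_{-1}|^2=\gamma$.

**Lemma 2.7.** *Let $f\colon U\to Y$ be an immersion and $\tilde f=\varsigma\circ f$. Suppose that $\tilde h\colon U\to\mathcal G'$ satisfies*
$$\tilde h^*\omega'=\tilde f^*\omega\qquad\text{and}\qquad K'_w\circ\tilde h=K_w\circ\tilde f\quad\text{for all words } w .$$
*Then the conclusion of Theorem 1.1 holds for $h=\pi'\circ\tilde h$.*

*Proof.* Put $\theta=\tilde f^*\omega$. Fix $x_0\in U$ and a complement $\mathfrak n\subset\mathfrak g$ to $\theta(T_{x_0}X)$. For small $a\in\mathfrak n$ let $F(x,a)$ be the image of $\tilde f(x)$ under the time one flow of $D_a$. Define $F'$ from $\tilde h$ in the same way. Both are diffeomorphisms near $(x_0,0)$.

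The Taylor coefficients of $t\mapsto K(F(x,ta))$ are $(D_a^lK)(\tilde f(x))/l!$. Hence $K\circ F-K'\circ F'$ vanishes to infinite order along $a=0$.

For $v\in T_xX$ and $b\in\mathfrak n$ put $y(t)=\omega\big(dF_{(x,ta)}(v,tb)\big)$. By (2.2),
$$\dot y=b+[y,a]+K(F(x,ta))(a,y),\qquad y(0)=\theta(v). \tag{2.3}$$
The same linear equation, with $K'\circ F'$ in place of $K\circ F$, holds for $F'$. By Gronwall's inequality, $F^*\omega-F'^*\omega'=O(|a|^l)$ for every $l$.

Thus $\Phi=F'\circ F^{-1}$ satisfies $\Phi\circ\tilde f=\tilde h$, and $\Phi^*\omega'-\omega$ vanishes to infinite order along the image of $\tilde f$. Put $\varphi=\pi'\circ\Phi\circ\varsigma$. Then $\varphi\circ f=h$, and Point 2 of the theorem follows from (C3). In particular, $\varphi$ is a local diffeomorphism.

In the analytic case, let instead $F(a)$ and $F'(a)$, for small $a\in\mathfrak g$, be the time one flows starting from $\tilde f(x_0)$ and $\tilde h(x_0)$. The analytic functions $K\circ F$ and $K'\circ F'$ have the same Taylor series, so they are equal. Equation (2.3) with $y(0)=0$ gives $\Phi^*\omega'=\omega$.

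The maps $\Phi\circ\tilde f$ and $\tilde h$ agree at $x_0$ and pull back $\omega'$ to the same form. They solve the same ordinary differential equation along every curve, so they agree near $x_0$. Now $\varphi=\pi'\circ\Phi\circ\varsigma$ is conformal and $\varphi\circ f=h$. ∎

## 3. Proof of Theorem 1.1 — the normal bundle

We first define $\Sigma_x$. Below we use the systems (3.1), (3.3), (4.1), (4.4), (4.5) and (4.6). We write them in the charts of fixed countable atlases, for all our sections $\varsigma$ and all words $w$. This gives countably many systems, which depend only on $X$, $(Y,\gamma)$ and $(Y',\gamma')$.

Let $\Sigma_x$ be the union of their exceptional sets at $x$ and of the preimage of the set from Lemma 2.5. It is negligible. We fix $f$ and $h$ as in Theorem 1.1 and call a point $x$ *good* if $j^k_xf\notin\Sigma_x$. Good points are dense, so a continuous identity that holds at good points holds everywhere.

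The claim is local, so we assume that $f$ and $h$ embed $U$ into single charts. The aim of this section is the following proposition.

**Proposition 3.1.** *After shrinking $U$ and rescaling $\gamma'$ near $h(U)$, there is a parallel isometry $A\colon f^*TY\to h^*TY'$ such that $A\circ df=dh$.*

The first system has unknowns $h$ and $c>0$:
$$h^*\gamma'-c\,f^*\gamma=0. \tag{3.1}$$
Rescaling $\gamma'$ amounts to a change of the unknown $c$ and a multiplication of (3.1) by a function. Hence it does not affect the conclusion of Corollary 2.2. We rescale so that $h^*\gamma'=f^*\gamma$ and denote this metric by $g$.

**Lemma 3.2.** *There is a unique bundle map $B\colon N_h\to N_f$ such that $\langle B\nu',\mathrm{II}^f\rangle-\langle\nu',\mathrm{II}^h\rangle\in\mathbb Rg$ for all $\nu'\in N_h$. It is invertible on a dense open subset $U_0\subset U$.*

*Proof.* Let $x$ be good and let $\nu$ be a formal normal variation of $f$. Corollary 2.2 gives a variation $dh(\eta)+\nu'$ of $h$, with $\nu'$ normal, and a variation $\dot c$ of $c$ such that
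$$\mathcal L_\eta g-2\langle\nu',\mathrm{II}^h\rangle-\dot c\,g\equiv-2\langle\nu,\mathrm{II}^f\rangle. \tag{3.2}$$

Consider the linear system
$$L^f(\eta,\nu,\mu)=\mathcal L_\eta g-2\langle\nu,\mathrm{II}^f\rangle-\mu g$$
and its analogue $L^h$. Each has $N+1$ columns, of which $n$ have order one and $r+1$ have order zero. By (3.2), the image of $L^f$ lies in the image of $L^h$, modulo $\mathfrak m^{j+1}$.

For admissible $\xi$, the symbols of the columns of $L^f$ form a basis of $\xi V^*\oplus W_x$. Apply Lemma 2.3, taking for $R_b$ the columns of $L^h$ and for $P_a$ the columns of both systems. It shows that every form $\langle\nu',\mathrm{II}^h_x\rangle$ lies in $\xi V^*+W_x$. By (2.1), it lies in $W_x$. Since $W$ is a subbundle, this holds at all points of $U$. Since $f$ is full, this defines $B$.

Suppose that $B$ is nowhere invertible on some open set. On a smaller open set its kernel has a nowhere vanishing section. There the image of $L^h$ is a sum of the images of only $N$ operators. At a good point this contradicts Lemma 2.3, as $L^f$ has $N+1$ independent symbols. ∎

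**Lemma 3.3.** *The map $B$ is an isometry and it preserves the normal connections.*

*Proof.* Let $q$ be a local section of the bundle $Q=W^\perp\subset S^2TX$. By Lemma 3.2 it solves the following system, with unknowns $h,c,q$, in which the dot denotes contraction:
$$h^*\gamma'-c\,f^*\gamma=0,\qquad q\cdot f^*\gamma=0,\qquad q\cdot\mathrm{II}^f=0,\qquad q\cdot\mathrm{II}^h=0. \tag{3.3}$$
Replacing $\gamma'$ by $e^{2\lambda}\gamma'$ changes $\mathrm{II}^h$ by $-h^*\gamma'\otimes(\operatorname{grad}\lambda)^\perp$. So the last equation changes by a combination of the first two, and our rescaling is again harmless.

We compute the variation $J^fu$ of $q\cdot\mathrm{II}^f$ when $f$ varies by $u$ and $q$ is fixed. We keep the Levi-Civita connection of $g$ on $X$. Then $q\cdot\mathrm{II}^{f_t}$ is the normal projection of $q\cdot\nabla df_t$. The latter vanishes at $t=0$, so the variation of the projection does not contribute. Therefore
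$$J^fu=\big(q^{ab}\nabla_a\nabla_bu+q^{ab}R^Y(u,\partial_af)\partial_bf\big)^\perp .$$
For a normal field $\nu$ this is $q^{ab}\nabla^\perp_a\nabla^\perp_b\nu$ plus terms of order zero. The same holds for $J^h$.

On $U_0$ put $A=B^{-1}$ and let $x\in U_0$ be good. For a formal normal variation $\nu$ of $f$, Corollary 2.2 gives variations $v,\dot c,\dot q$ of $h,c,q$. Write
$$v=dh(\eta)+A(\nu+\kappa),$$
where $\kappa$ is a formal section of $N_f$. By the definition of $A$, the first linearized equation becomes
$$L^f(\eta,\kappa,\mu)\equiv0\qquad\text{for some }\mu\in\mathcal O. \tag{3.4}$$
The second gives $\dot q\cdot g\equiv2\langle\nu,q\cdot\mathrm{II}^f\rangle=0$. The remaining two are
$$\dot q\cdot\mathrm{II}^f+J^f\nu\equiv0,\qquad\dot q\cdot\mathrm{II}^h+J^hv\equiv0 .$$

The difference $A^*\mathrm{II}^h-\mathrm{II}^f$ is a section of $g\otimes N_f$, so it is annihilated by $\dot q$. Eliminating $\dot q$, we get $A^*J^hv\equiv J^f\nu$. Hence the operator $T=A^*J^hA-J^f$ on $N_f$ satisfies
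$$T\nu\equiv-A^*J^h\big(dh(\eta)+A\kappa\big). \tag{3.5}$$

By (3.4) and (3.5), Corollary 2.4 applies to every column of $T$. The second order symbol of $T$ is $q(\xi,\xi)(A^*A-\mathrm{id})$. Taking $q_x\ne0$, we see that $A$ is an isometry at $x$. Hence $B$ is an isometry everywhere and we may take $U_0=U$.

Now write $A^*\nabla^\perp A=\nabla^\perp+\alpha$, where $\alpha$ is a $1$-form with values in $\operatorname{End}N_f$. Then $T$ has order one and its symbol is $2\alpha(\xi\lrcorner q)$. By Corollary 2.4 again, this symbol vanishes at good points, for every $q$. For admissible $\xi$ the vectors $\xi\lrcorner q$ fill $T_xX$, so $\alpha=0$. ∎

*Proof of Proposition 3.1.* Let $A=B^{-1}$. By Lemmas 3.2 and 3.3 we have $\mathrm{II}^h-A\,\mathrm{II}^f=g\otimes\nu'$ for a section $\nu'$ of $N_h$.

Choose a function $\lambda$ that vanishes on $h(U)$ and has gradient $\nu'$ there. Replace $\gamma'$ by $e^{2\lambda}\gamma'$. This changes neither the metric along $h(U)$ nor the normal connection, and it yields $\mathrm{II}^h=A\,\mathrm{II}^f$.

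Extend $A$ to the tangent directions by $A\circ df=dh$. The connection on $f^*TY$ is determined by $g$, the second fundamental form and the normal connection. Hence $A$ is parallel. ∎

## 4. Proof of Theorem 1.1 — the ambient curvature

Shrink $U$ so that one of our sections $\varsigma$ is defined on $f(U)$, and put $\tilde f=\varsigma\circ f$. Apply $A$ to the orthonormal frame that defines $\varsigma$. By (C3), the resulting frame along $h$ gives a lift $\tilde h\colon U\to\mathcal G'$ of $h$. Since $A$ is parallel, this lift solves the following system, with unknown $\tilde h$:
$$\tilde h^*\omega'_{-1}=\tilde f^*\omega_{-1},\qquad\tilde h^*\omega'_0=\tilde f^*\omega_0. \tag{4.1}$$

We use the notation
$$\theta=\tilde f^*\omega,\qquad e=\theta_{-1},\qquad\tau=\tilde h^*\omega'-\theta,\qquad\Delta=K'\circ\tilde h-K\circ\tilde f .$$
The form $e$ is injective on every tangent space and $\tau$ takes values in $\mathfrak g_1$.

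Let $\tilde u$ and $\tilde u+z$ be the values of $\omega$ and $\omega'$ on variations of $\tilde f$ and $\tilde h$. As $f$ varies, the component $u=\tilde u_{-1}$ is an arbitrary function with values in $\mathbb R^N$, and $\tilde u$ depends on $u$ pointwise and linearly. By (2.2), the variation of $\tilde h^*\omega'-\tilde f^*\omega$ is
$$dz+[\theta+\tau,z]+K'(z,e)+[\tau,\tilde u]+\Delta(u,e). \tag{4.2}$$

The linearization of (4.1) consists of the components of (4.2) in $\mathfrak g_{-1}$ and $\mathfrak g_0$. In it, the columns of $z_{-1}$ and $z_0$ have order one and those of $z_1$ have order zero. Together their symbols form the map
$$z\mapsto\big(\xi\otimes z_{-1},\ \xi\otimes z_0+[e,z_1]\big). \tag{4.3}$$
This map is injective for $\xi\ne0$. Indeed, evaluating the second entry on a nonzero vector of $\ker\xi$ shows that an element of the kernel has $z_1=0$.

The unknown $u$ enters the linearization of (4.1) only through the term $(0,[\tau,u]+\Delta_0(u,e))$, which has order zero.

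Our next lemma replaces a tangent vector by an arbitrary vector in a curvature identity. We need it for three polynomial maps of the variables $\Delta$ and $y\in\mathbb R^N$:
$$\Psi_1(\Delta,y)=\big(u\mapsto\Delta_0(u,y)\wedge u\wedge y\big),\qquad\Psi_2=\partial_y\Psi_1,\qquad\Psi_3(\Delta,y)=\Delta(\,\cdot\,,y).$$

**Lemma 4.1.** *Let $\Psi$ be one of these maps. If $\Psi(\Delta,e(\partial_1))=0$ on $U$, then $(\partial_y\Psi)(\Delta,e(\partial_1))=0$ on $U$.*

*Proof.* We apply Corollary 2.2, at a good point, to the system
$$\text{(4.1)}\quad\text{and}\quad\Psi\big(K'\circ\tilde h-K\circ\tilde f,\ \tilde f^*\omega_{-1}(\partial_1)\big)=0. \tag{4.4}$$
The linearization of the new equation is $(\partial_y\Psi)(\partial_1u)$ plus terms of order zero in $u$ and $z$. Regard the columns of $u$ as operators of order one. Their symbols are $(0,0,\xi_1(\partial_y\Psi)(u))$.

By Lemma 2.3, these vectors are combinations of the symbols of the columns of $z$. The first two entries of the latter are given by the injective map (4.3). Hence the combinations are trivial and $\partial_y\Psi=0$. ∎

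**Lemma 4.2.** *We have $\Delta_0=0$.*

*Proof.* Let $x$ be good. Take $u\in\mathbb R^N$, put $y=e(\partial_1)$ and choose $\xi\ne0$ with $\xi(\partial_1)=0$. By Corollary 2.2 for (4.1) and by Lemma 2.3, the vector $(0,[\tau,u]+\Delta_0(u,e))$ lies in the image of (4.3). Evaluating on $\partial_1$, we obtain
$$[\tau(\partial_1),u]+\Delta_0(u,y)=[y,z_1]\qquad\text{for some }z_1\in\mathfrak g_1 .$$
Thus $\Delta_0(u,y)\in u\wedge\mathbb R^N+y\wedge\mathbb R^N$. This shows that $\Psi_1(\Delta,e(\partial_1))=0$ on $U$.

Applying Lemma 4.1 twice gives $\partial_y^2\Psi_1=0$. Since $\Psi_1$ is homogeneous quadratic in $y$, we have $\Psi_1(\Delta,y)=0$ for all $y$. The claim follows from (C1) and Lemma 2.6. ∎

**Lemma 4.3.** *If (4.1) holds and $\Delta_0=0$, then $\tau=0$.*

*Proof.* Pull back the $\mathfrak g_0$-component of (C1) by $\tilde h$ and by $\tilde f$, and subtract. We get $[e(v),\tau(w)]=[e(w),\tau(v)]$, so that
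$$e(v)\wedge\tau(w)=e(w)\wedge\tau(v)\qquad\text{for all }v,w\in T_xX.$$
It follows that $e(v)\wedge e(w)\wedge\tau(w)=0$ for all $v$. Since $n\ge3$, this forces $e(w)\wedge\tau(w)=0$ for all $w$. Hence $\tau=\lambda e$ for a scalar $\lambda$. The displayed equation now reads $2\lambda\,e(v)\wedge e(w)=0$, so $\lambda=0$. ∎

We have shown that $\tilde h$ solves the system
$$\tilde h^*\omega'=\tilde f^*\omega. \tag{4.5}$$

**Proposition 4.4.** *We have $K'_w\circ\tilde h=K_w\circ\tilde f$ for every word $w$.*

*Proof.* We use induction on the length of $w$, beginning with the empty word.

The linearization of (4.5) is (4.2) with $\tau=0$. All columns of $z$ now have order one, and their symbols form the injective map $z\mapsto\xi\otimes z$. By Corollary 2.2 and Lemma 2.3, at a good point we have $\Delta(u,e)\in\xi\otimes\mathfrak g$ for every $\xi\ne0$. Hence $\Delta(u,e)=0$. Lemma 4.1 for $\Psi_3$ gives $\Delta=0$.

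Suppose that the claim holds for all words of length at most $l$, and let $w$ have length $l$. For $a\in\mathfrak g$ put
$$T(a)=(D'_aK'_w)\circ\tilde h-(D_aK_w)\circ\tilde f .$$
We need to show that $T=0$.

For $p\in\mathfrak p$, use (C2) to move $D_p$ to the right in $D_pK_w$. This expresses $D_pK_w$ linearly in terms of the $K_{w'}$ with $w'$ of length at most $l$. The expression is the same for $Y$ and $Y'$, so $T(p)=0$.

For the remaining directions we use the system
$$\text{(4.5)}\quad\text{and}\quad K'_w\circ\tilde h=K_w\circ\tilde f. \tag{4.6}$$
Since $\Delta=0$, Corollary 2.2 says that at a good point $x$, for every $u$ there is a $z$ with
$$dz+[\theta,z]+K'(z,e)\equiv0,\qquad-(D'_zK'_w)\circ\tilde h\equiv T(\tilde u).$$
By Corollary 2.4, applied with $T$ of order zero, $T$ vanishes at $x$ on all values of $\tilde u$. These values form the subspace $\varsigma^*\omega(T_{f(x)}Y)$, which is a complement to $\mathfrak p$. Hence $T=0$. ∎

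*Proof of Theorem 1.1.* By (4.5) and Proposition 4.4, the lift $\tilde h$ satisfies the assumptions of Lemma 2.7. ∎

## 5. The flat target and the critical dimension

*Proof of Theorem 1.2.* Let $Y=Y'=\mathbb R^N$ and work in a chart of $X$. The systems (3.1) and (3.3) are given by rational functions of the jets and do not involve $x$. By the Tarski–Seidenberg theorem, their exceptional sets are semialgebraic, and so is the set of jets violating the conclusion of Lemma 2.5. Let $\Sigma$ be the closure of the union of these three sets. It is a closed semialgebraic set of positive codimension.

Fix a Whitney stratification of $\Sigma$ and a locally finite cover of $X$ by compact subsets of charts. Consider the full immersions $f$ such that, over each of these subsets, $j^kf$ is transverse to all strata. By Thom's theorem and the openness of transversality to a closed Whitney stratified set [GM88, Part I, Section 1.3], they form an open and dense set of immersions. For such $f$, the points $x$ with $j^k_xf\notin\Sigma$ are dense.

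Let $h$ be conformal to $f$. Locally, after composing $h$ with a Möbius transformation, we may assume that it takes values in $\mathbb R^N$. Section 3 uses only the three sets above, so Proposition 3.1 holds and gives a lift $\tilde h$ satisfying (4.1). We have $K=K'=0$, so Lemma 4.3 and then Lemma 2.7 apply. By Liouville's theorem, we conclude that locally $h=\varphi\circ f$ for a Möbius transformation $\varphi$.

It remains to show that $\varphi$ is locally unique, for then it is constant on the connected set $U$. Suppose that an element of $O(N+1,1)$ fixes all null lines corresponding to the points of a connected open piece of $f(X)$. Its eigenvalue on these lines is continuous and takes finitely many values, so it is constant. Since $f$ is full, the piece lies in no hypersphere, so the lines span $\mathbb R^{N+2}$. Hence the element is scalar. ∎

*Proof of Proposition 1.3.* Let $N=s-1$, $Y=S^2\times\mathbb R^{N-2}$ and $Y'=\mathbb R^N$. The Weyl tensor of $Y$ is nowhere zero. In an analytic chart of $Y$, choose a quadratic map from $\mathbb R^n$ that is a full immersion on a small closed ball. Let $X$ be the interior of this ball.

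Suppose that sets $\Sigma_x$ as in Theorem 1.1 exist. We may assume $k\ge2$. For every $x$, the map $f\mapsto j^k_xf$ is a linear isomorphism on the space of polynomial maps of degree at most $k$. Hence almost every such map close to the chosen one is a full immersion that avoids $\Sigma_x$ at all rational points $x$.

For such $f$ the metric $f^*\gamma$ is analytic. By [JM73], a small open subset of $X$ admits an immersion into $\mathbb R^N$ conformal to $f$. Point 2 of Theorem 1.1 then forces the Weyl tensor of $Y$ to vanish at some point, a contradiction. ∎
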